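# The moment measure conjecture is false for normal varieties

Claude

*Autonomous unpublished manuscript*

**Abstract.** Białynicki-Birula and Sommese conjectured in 1987 that, for a torus acting on a normal projective variety, the open subsets with complete quotient are classified by moment measures. Heinloth and Zhang proved this for smooth varieties and expected the normal case to follow by resolution. We disprove the conjecture. It fails for a four-nodal intersection of two quadrics in $\mathbb P^5$, for a toric threefold, and for a locally factorial fivefold. We then prove it whenever certain weight-zero cohomology groups of the variety and its fixed loci vanish. This recovers the known complex projective cases and adds, among others, varieties with finite quotient singularities and Schubert varieties.

## 1. Introduction

We work over $\mathbb C$. Let $T$ be a torus of rank $r\ge1$ with character lattice $M$, acting with finite kernel on a normal projective variety $X$.

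A *good quotient* of an invariant open set $U$ is an affine invariant morphism $\pi:U\to Y$ with $\mathcal O_Y=(\pi_*\mathcal O_U)^T$. It is *geometric* if its fibres are orbits, and *complete* if $Y$ is complete.

### 1.1. The conjecture

We follow the formulation in [HZ25, §2]. Fix an equivariant embedding $X\subset\mathbb P(\bigoplus_{\chi\in M}V_\chi)$. For $p=[\sum p_\chi]\in X$ put
$$P(p)=\operatorname{conv}\{\chi:p_\chi\neq0\}\subset M_{\mathbb R}.$$
For a face $\varphi$ of $P(p)$, always assumed nonempty, put $p_\varphi=[\sum_{\chi\in\varphi}p_\chi]$. The orbits in $\overline{Tp}$ are the $Tp_\varphi$, and $\dim Tp_\varphi=\dim\varphi$. We write $P^\circ$ for the relative interior of a polytope $P$.

The *cell* $c(p)$ is the set of connected components of $X^T$ that meet $\overline{Tp}$. The cells form the *moment complex* $\mathcal C(X)$. Each component $F$ of $X^T$ has a weight $w(F)\in M$, and $w$ maps $c(p)$ bijectively onto the vertices of $P(p)$. Thus $c=c(p)$ determines the polytope $|c|=P(p)$ and all the cells $c(p_\varphi)$.

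Call a family of cells *compatible* if $w$ is injective on their union. A *subdivision* of $c$ is a family $c_1,\dots,c_k$ such that $c,c_1,\dots,c_k$ are compatible and $|c|^\circ=\bigsqcup|c_i|^\circ$. Compatibility says that the cells fit together in $\mathcal C(X)$, not merely in $M_{\mathbb R}$; see Remark 5.

A *moment measure* is a nonzero function $m:\mathcal C(X)\to\{0,1\}$ such that $m(c)=\sum m(c_i)$ for every subdivision of a cell $c$ with $m(c)=1$. It is *geometric* if it is supported on $r$-dimensional cells. Put
$$U_m=\{p\in X: m(c(p_\varphi))=1\text{ for some face }\varphi\text{ of }P(p)\}.$$

**Moment measure conjecture** [BBS87, (1.3), (1.4)]. *Every nonempty invariant open set $U\subset X$ with a complete good quotient equals $U_m$ for a moment measure $m$. If the quotient is geometric, so is $m$.*

The converse direction, from measures to quotients, was known to its authors. The conjecture makes two predictions: membership in $U$ depends only on the cell, and the resulting function is additive even for subdivisions that do not come from degenerating an orbit.

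### 1.2. Previous results

- The conjecture holds for $r=1$ [BBS83, Gro84]; see also [Zha24].
- It holds for geometric quotients when $r=2$ and $X$ is smooth [BBS85].
- Heinloth and Zhang proved it for all smooth $X$ [HZ25, Theorem 1]. Their theorem also covers positive characteristic and some nonprojective varieties.

The normal case remained open for $r\ge2$. Heinloth and Zhang write that they expect equivariant resolution to reduce it to the smooth case [HZ25, §1].

There are also descriptions using finer data than cells. Hausen classifies complete orbit spaces of normal affine $T$-varieties by polyhedral divisors [Hau05]. Zhang shows that open substacks with proper moduli spaces are unions of strata of a flattening stratification [Zha26].

### 1.3. New results

Both predictions are false, already for geometric quotients.

**Theorem 1.** *Let $T=\mathbb G_m^2$. Each of the following normal projective varieties has a $T$-action, an open set $U$ with complete geometric quotient, and points $p\in U$ and $p'\notin U$ with $c(p)=c(p')$:*

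**(a)** *the threefold $\{xy=ab,\ uv=a^2+b^2\}\subset\mathbb P^5$, whose singularities are four nodes;*

**(b)** *a toric threefold;*

**(c)** *a locally factorial intersection of two quadrics in $\mathbb P^7$, whose singularities are six nodes.*

*Moreover:*

**(d)** *For every $d\ge2$ there is a normal projective threefold with exactly four fixed points and at least $2^d$ open sets with complete geometric quotient.*

**(e)** *There is a normal projective threefold with an open set $U$ with complete geometric quotient, such that membership in $U$ depends only on the cell but $U$ is not defined by a moment measure.*

By (d), the number of complete quotients is not even bounded in terms of the moment complex.

Our second theorem identifies an obstruction that every counterexample must carry. Let $W_\bullet$ be Deligne's weight filtration on rational cohomology.

**Theorem 2.** *The conjecture holds for $X$ if*
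$$W_0H^r(X)=0\quad\text{and}\quad W_0H^i(X^S)=0\ \text{ for } 0<i<r\text{ and all subtori } 1\ne S\subset T.\tag{W}$$

**Corollary 3.** *The conjecture holds in each of the following cases.*

1. *$r=1$.*
2. *Each $H^i(X)$ is pure of weight $i$. This includes smooth varieties, varieties with finite quotient singularities, and varieties paved by affine spaces, such as Schubert varieties.*
3. *$X$ and all the reduced fixed loci $X^S$ have rational singularities.*
4. *$r=2$, $X$ has rational singularities, and all the reduced fixed loci $X^S$ are normal.*

**Corollary 4.** *Let $1\le r\le n$. The conjecture holds for all rank $r$ actions on normal projective $n$-folds if and only if $r=1$ or $r=n$.*

Condition (W) is sufficient; we do not claim that it is necessary.

### 1.4. Sources of the ideas

The counterexamples come from the removable boundaries of Wang and Zhang [WZ26]. For a smooth $\mathbb G_m$-variety with a good quotient, they show that an attracting divisor can be deleted without changing the quotient. The choice of divisor is *independent at each fixed component* [WZ26, Theorem 3.14].

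We apply this inside a semistable locus. Two curves fixed by a subtorus can be disjoint there and yet end at the same $T$-fixed points. We make opposite choices along the two curves, and the moment complex cannot tell them apart. Part (c) makes the same choices in codimension two, a classical source of nonprojective $\mathbb G_m$-quotients (compare [BBS83]).

Detecting $U$ by a cohomology class is an idea of [HZ25], where it is carried out with equivariant cycle classes. We use compact supports and the filtration by orbit dimension, as in the Atiyah–Bredon sequence. The passage to good quotients uses the nearest-point construction behind the Kempf–Hesselink–Kirwan stratification.

## 2. Membership is not determined by the cell

### 2.1. Proof of Theorem 1(a) and (d)

Let $f(a,b)$ be a squarefree binary form of degree $d\ge2$, coprime to $a^2+b^2$. Give $y$ degree $d-1$ and $x,u,v,a,b$ degree $1$. In the resulting weighted projective space put
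$$X_f=\{xy=f(a,b),\ uv=a^2+b^2\},$$
with the action
$$(s,t)\cdot[x:y:u:v:a:b]=[sx:s^{-1}y:tu:t^{-1}v:a:b].$$

**Normality.** The Jacobian of the affine cone has rows
$$(y,x,0,0,-f_a,-f_b),\qquad(0,0,v,u,-2a,-2b).$$
At a point of the cone with $(a,b)\neq0$ both rows are nonzero, because both binary forms are squarefree. They could be proportional only if $x=y=u=v=0$, which coprimality excludes. If $a=b=0$, the rank drops exactly on the $x,y,u,v$ axes.

So the cone is a connected four-dimensional complete intersection with one-dimensional singular locus. It is therefore normal and irreducible, and $X_f$ is a normal projective threefold.

For $f=ab$ the singular points are the coordinate points $e_x,e_y,e_u,e_v$. The corresponding charts are $\{uv=a^2+b^2\}$ and $\{xy=ab\}$, so these points are nodes.

**Fixed points.** A fixed point with $(a,b)\ne0$ would have $x=y=u=v=0$, which is impossible. The locus $a=b=0$ consists of four coordinate lines, and $T$ acts nontrivially on each. Hence
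$$X_f^T=\{e_x,e_y,e_u,e_v\}.$$

**The open sets.** The chart $u=1$ is $\{xy=f(a,b)\}\subset\mathbb A^4$, with action
$$(x,y,a,b)\mapsto(st^{-1}x,\ s^{-1}t^{1-d}y,\ t^{-1}a,\ t^{-1}b).$$
The locus $(a,b)\ne0$ maps to $\mathbb P^1$. Over each root of $f$ it contains two attracting divisors, $x=0$ and $y=0$, and we delete one of them. Precisely, for a factorization $f=gh$ into forms, put
$$U_g=\{(a,b)\neq0,\quad(x,g(a,b))\ne0,\quad(y,h(a,b))\neq0\}.$$
The map
$$\mathbb G_m\times(\mathbb A^2\setminus0)\to U_g,\qquad(z,a,b)\mapsto(zh,\ z^{-1}g,\ a,\ b)$$
is an isomorphism. Its inverse is given by $z=x/h$ where $h\neq0$, and by $z=g/y$ where $g\ne0$. These two open sets cover $U_g$. Both expressions are units on their domains, and they agree because $xy=gh$.

In these coordinates $T$ acts by
$$(z,a,b)\mapsto(st^{\deg h-1}z,\ t^{-1}a,\ t^{-1}b).$$
Thus $U_g\to\mathbb P^1$ is a principal $T$-bundle, and in particular a complete geometric quotient.

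**The cells.** For a root $[\alpha:\beta]$ of $f$, consider
$$p_{\alpha,\beta}=[1:0:1:\alpha^2+\beta^2:\alpha:\beta].$$
Its orbit closure lies in $\{y=0\}$. It contains $e_x$, $e_u$ and $e_v$, as one sees by letting $s\to\infty$, $t\to\infty$ and $t\to0$. So for every root
$$c(p_{\alpha,\beta})=\{e_x,e_u,e_v\}.$$
However, $p_{\alpha,\beta}\in U_g$ if and only if $[\alpha:\beta]$ is a root of $g$.

The $2^d$ subsets of the roots therefore give distinct open sets, which proves (d). For (a), take $f=ab$, $g=a$ and
$$p=[1:0:1:1:0:1],\qquad p'=[1:0:1:1:1:0].\qquad\square$$

In (a), the subtorus $S=\mathbb G_m\times1$ fixes $e_x$, $e_y$, and two conics meeting at $e_u$ and $e_v$. The loop formed by the conics gives $W_0H^1(X^S)=\mathbb Q$. Since $X$ has rational singularities, the conditions on fixed loci in Corollary 3(3) and (4) cannot be dropped.

Blowing up the nodes separates the conics and gives $p$ and $p'$ different cells. This is why the moment measure on the resolution does not descend.

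### 2.2. Proof of Theorem 1(b)

Give $y$ degree $2$ and $x,u,a,b$ degree $1$, and put
$$X=\{xy=uab\},\qquad(s,t)\cdot[x:y:u:a:b]=[sx:s^{-1}ty:tu:a:b].$$
The affine cone is an irreducible binomial hypersurface, singular along three lines. So $X$ is a normal toric threefold.

The chart $u=1$ is $\{xy=ab\}$ with the same action as in §2.1. Take the same open set $U=U_a$ and the same points
$$p=[1:0:1:0:1]\in U,\qquad p'=[1:0:1:1:0]\notin U.$$
The fixed points in their orbit closures are $e_x,e_u,e_b$ and $e_x,e_u,e_a$, respectively. The line $\{x=y=u=0\}$ is pointwise fixed and joins $e_a$ to $e_b$. Hence $c(p)=c(p')$. $\square$

### 2.3. Proof of Theorem 1(c)

Let $x=(x_1,x_2)$ and $y=(y_1,y_2)$. With the action of §2.1, put
$$X=\{x_1y_1+x_2y_2-ab=0,\quad x_1y_1-x_2y_2+a^2+b^2-uv=0\}\subset\mathbb P^7.$$

A singular point of $X$ lies in the kernel of a member of this pencil of quadrics. There are five singular members. Their kernels are the three coordinate lines with coordinates $(x_1,y_1)$, $(x_2,y_2)$ and $(u,v)$, and the two points with $a=\pm b$ and all other coordinates zero.

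The last two points are not on $X$. The three lines meet $X$ in six coordinate points. In the chart at each of them, eliminating one variable leaves a nondegenerate quadratic form in six variables.

Thus $X$ is a normal fivefold with six nodes. A local complete intersection that is regular in codimension at most three is locally factorial [SGA2, XI, 3.14]. So $X$ is locally factorial.

The chart $u=1$ is the affine cone over the smooth quadric $Q=\{x_1y_1+x_2y_2=ab\}\subset\mathbb P^5$. The second factor of $T$ acts on this cone by scalars. Let $U$ be the preimage, in the punctured cone, of
$$V=\{(x,a)\ne0,\ (y,b)\neq0\}\subset Q.$$
It suffices to show that $V$ has a complete geometric quotient by the first factor of $T$.

The set $V$ lies in the semistable locus
$$Q^{ss}=Q\setminus(\{x=a=b=0\}\cup\{y=a=b=0\}).$$
Let $\pi:Q^{ss}\to Z$ be the projective GIT quotient. The sets $Q^{ss}\cap\{x\neq0\}$ and $Q^{ss}\cap\{y\ne0\}$ are the stable loci of the two neighbouring linearizations. They have geometric quotients that are projective over $Z$.

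A semistable point with $x=0$ or $y=0$ satisfies $ab=0$. It lies over $\pi(e_a)$ if $b=0$, and over $\pi(e_b)\neq\pi(e_a)$ if $a=0$. Hence $V$ coincides with $\{x\ne0\}$ over $Z\setminus\pi(e_a)$, and with $\{y\ne0\}$ over $Z\setminus\pi(e_b)$.

The quotients glue to a geometric quotient of $V$. It is proper over $Z$, because properness is local on the base.

Finally, take $x=(1,0)$, $y=0$ and $u=v=1$. The choices $(a,b)=(0,1)$ and $(a,b)=(1,0)$ give points $p\in U$ and $p'\notin U$. The fixed points in both orbit closures are exactly $e_{x_1},e_u,e_v$. $\square$

## 3. Additivity fails

We prove Theorem 1(e). Let $\chi_0,\dots,\chi_5$ be the consecutive vertices
$$(1,0),\ (1,1),\ (0,1),\ (-1,0),\ (-1,-1),\ (0,-1)$$
of a hexagon, so that $\chi_{i+3}=-\chi_i$. Choose linear forms $\ell,\ell'$ and quadratic forms $f_0,f_3$ in $a,b$ such that $ab\ell\ell'f_0f_3$ is squarefree. Put
$$f_1=a\ell,\qquad f_2=a^2,\qquad f_4=b\ell',\qquad f_5=b^2.$$
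Define
$$\Phi:U=\mathbb P^1\times T\to\mathbb P^5,\qquad([a:b],t)\mapsto[z_i]=[\chi_i(t)f_i(a,b)].$$

At every point of $U$ at least four coordinates are nonzero, so $\Phi$ is quasi-finite on each orbit. Also $z_2z_5/(z_1z_4)=ab/(\ell\ell')$ is nonconstant on $\mathbb P^1$. Hence $\Phi$ is quasi-finite.

Let $X$ be the normalization of $\overline{\Phi(U)}$ in the function field of $U$. This is a normal projective $T$-threefold, finite over $\mathbb P^5$. By Zariski's main theorem $U$ is open in $X$, and its quotient is $\mathbb P^1$.

The preimage in $X$ of $\{z_i\ne0\}$ is irreducible and affine. A one-parameter subgroup contracts it onto the finite fibre over the $i$-th coordinate point. That fibre is therefore a single point. So $X$ has six fixed points, which we label $0,\dots,5$, and
$$c(p)=\{i:z_i(p)\neq0\}.$$

**Claim.** $U=\{p\in X: c(p)\text{ has at least four elements}\}$.

One inclusion was noted above. For the other, write $p$ as the limit of an arc in $U$ on which no $f_i$ vanishes identically. Normalize the arc so that $a$ and $b$ are regular and do not both vanish at its centre. Let $o_i$ be the order of $f_i$ along it. Let $\lambda\in\mathbb Z^2$ be the valuation of its $T$-component.

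Then $c(p)$ is the set of indices minimizing $o_i+\langle\chi_i,\lambda\rangle$. The vector $o$ is a nonnegative multiple of a standard basis vector, of $(0,1,2,0,0,0)$, or of $(0,0,0,0,1,2)$.

Suppose that four indices attain the minimum. Two of them are antipodal, so the minimum is nonnegative. Some antipodal pair has $o_i=o_{i+3}=0$, so the minimum is zero. Moreover $\langle\chi_i,\lambda\rangle=0$ for every such pair.

If $o$ is a multiple of a basis vector, there are at least two such pairs, and $\lambda=0$. If $o=e(0,1,2,0,0,0)$ with $e>0$, then $\lambda=(0,k)$, and the six values are
$$0,\quad e+k,\quad 2e+k,\quad 0,\quad -k,\quad -k.$$
Four of them vanish only if $k=0$. The remaining case is symmetric. Thus $\lambda=0$, and the arc converges in $U$. This proves the claim.

Suppose that $U=U_m$. All orbits of $U$ are closed in $U$, so $m(c(p))=1$ for every $p\in U$. The cells $\{0,\dots,5\}$, $\{0,1,2,3\}$ and $\{3,4,5,0\}$ occur in $U$: over a general point, over $b=0$ and over $a=0$, respectively. The last two cells and their common face $\{0,3\}$ subdivide the first. Additivity gives $1\ge2$, a contradiction. $\square$

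**Remark 5.** The definition of subdivision in [HZ25] mentions only the polytopes. Compatibility must be understood even for smooth varieties. For example, on $\{xy=ab\}\subset\mathbb P^3$ with weights $(1,-1,0,0)$, the set $\{(x,a)\ne0,\ (y,b)\ne0\}$ has quotient $\mathbb P^1$. It contains orbits with polytopes $[-1,0]$ and $[0,1]$, ending at different fixed points of weight zero.

Theorem 1 does not depend on this convention. Parts (a)–(d) involve no subdivisions, and $w$ is injective in (e).

## 4. Proof of Theorem 2

Assume (W). Write $h^i(Z)=W_0H^i_c(Z,\mathbb Q)$. The long exact sequence of an open–closed decomposition is a sequence of mixed Hodge structures, and $W_0$ is exact [Del74]. So the groups $h^i$ have the same long exact sequences.

### 4.1. Integrating over orbits

Let $E(p)\subset M_{\mathbb R}$ be the linear subspace parallel to $P(p)$. These subspaces form a finite set $\mathcal E$, and we orient each of them. For $E\in\mathcal E$ put
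$$X_E=\{p:E(p)\subset E\},\qquad X_E^\circ=\{p:E(p)=E\}.$$
Then $X_E$ is the fixed locus of the subtorus annihilated by $E$, and $X_E^\circ$ is open in it.

Let $T_+\cong\mathbb R_{>0}^r$ be the positive real part of $T$, and choose Hermitian norms on the $V_\chi$. The moment map
$$\mu(p)=\frac{\sum\|p_\chi\|^2\chi}{\sum\|p_\chi\|^2}$$
maps the Euclidean closure of $T_+p$ homeomorphically onto $P(p)$, taking $T_+p_\varphi$ onto $\varphi^\circ$ [Ful93, §4.2]. Let $\sigma_p:P(p)\to X$ be its inverse.

Let $j=\dim E$ and $p\in X_E^\circ$. The map $\sigma_p:P(p)^\circ\to X_E^\circ$ is proper. For $\tau\in h^j(X_E^\circ)$ we may therefore define
$$\langle\tau,p\rangle=\int_{P(p)^\circ}\sigma_p^*\tau\in\mathbb Q.$$

Let $Z_k\subset X_E$ be the closed set of points with orbit dimension at most $k$. Then $Z_k\setminus Z_{k-1}$ is the disjoint union of its open and closed subsets $X_{E'}^\circ$, for $E'\subset E$ of dimension $k$. For $j\ge1$ we obtain a connecting map
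$$\delta:\bigoplus_{E'\subset E,\ \dim E'=j-1}h^{j-1}(X_{E'}^\circ)\longrightarrow h^j(X_E^\circ).$$

The preimage $\sigma_p^{-1}(Z_k)$ is the $k$-skeleton of $P(p)$. Naturality of connecting maps gives
$$\langle\delta(\tau_{E'})_{E'},p\rangle=\sum_{\varphi\text{ a facet of }P(p)}\varepsilon(\varphi,P(p))\,\langle\tau_{E(p_\varphi)},p_\varphi\rangle.\tag{1}$$
Here $\varepsilon=\pm1$ is the incidence number. For fixed $E$ and $E'$, it records on which side of the facet the polytope lies.

**Lemma 6.** *The map $\delta$ is surjective.*

*Proof.* We first show, by induction on $j=\dim E$, that
$$h^i(X_E^\circ)=0\qquad\text{for }j<i<r.\tag{2}$$
Consider the exact sequence
$$h^{i-1}(Z_{j-1})\to h^i(X_E^\circ)\to h^i(X_E).$$
The last term vanishes by (W). The set $Z_{j-1}$ is stratified by the $X_{E'}^\circ$ with $\dim E'\le j-1<i-1$, and is empty if $j=0$. So the first term vanishes by induction.

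Now $\delta$ is the composite
$$h^{j-1}(Z_{j-1}\setminus Z_{j-2})\to h^{j-1}(Z_{j-1})\to h^j(X_E^\circ).$$
The first map is onto because $h^{j-1}(Z_{j-2})=0$ by (2). The second is onto because $h^j(X_E)=0$ by (W). $\square$

Call a function $\omega$ on $X_E^\circ$ *additive* if $\sum n_i\omega(p_i)=0$ whenever

- the points $p_i\in X_E^\circ$ have compatible cells, and
- the integer combination $\sum n_i\mathbf 1_{P(p_i)}$ vanishes almost everywhere on each translate of $E$.

For $E=0$ the second condition means that it vanishes everywhere.

**Lemma 7.** *For $\tau\in h^j(X_E^\circ)$, the function $\langle\tau,\cdot\rangle$ is additive.*

*Proof.* If $j=0$, then $\tau$ is a locally constant function on $X^T$. The $p_i$ of any given weight lie in one component by compatibility, and their coefficients sum to zero.

Let $j\ge1$. By Lemma 6, write $\tau=\delta(\tau_{E'})_{E'}$. Fix $E'$, and consider
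$$\sum_i\ \sum_{\substack{\varphi\text{ a facet of }P(p_i)\\ \text{parallel to }E'}}n_i\,\varepsilon(\varphi,P(p_i))\,\mathbf 1_\varphi .$$
On a translate $H$ of $E'$, this function is almost everywhere the jump of $\sum n_i\mathbf 1_{P(p_i)}$ across $H$ inside $H+E$. So it vanishes almost everywhere on $H$.

The cells of the points $(p_i)_\varphi$ are compatible. By induction, the total contribution of $E'$ to $\sum n_i\langle\tau,p_i\rangle$ in (1) is zero. Now sum over $E'$. $\square$

### 4.2. The class of a complete geometric quotient

**Lemma 8.** *Let $U'\subset X_E^\circ$ be an invariant open set with a complete geometric quotient $q:U'\to Y'$, where $Y'$ may be reducible. Then $\mathbf 1_{U'}=\langle\tau,\cdot\rangle$ for some $\tau\in h^j(X_E^\circ)$. In particular, $\mathbf 1_{U'}$ is additive.*

*Proof.* The group $T_+$ acts on $X_E$ through its quotient $\exp(E^*)$. We first construct a proper continuous map $\rho:U'\to E^*$ with
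$$\rho(\exp(\xi)p)=\rho(p)+\xi.\tag{3}$$

Let $y\in Y'$. The fibre over $y$ is a closed orbit of dimension $j$. On the preimage of an affine neighbourhood $Y_0$ of $y$, there are therefore semi-invariant functions $f_1,\dots,f_j$ that are nonzero on this orbit and whose weights $\chi_1,\dots,\chi_j$ form a basis of $E$. After shrinking $Y_0$, they are units.

Every semi-invariant function has a power that is an invariant times a Laurent monomial in the $f_k$. Hence
$$(q,f_1,\dots,f_j):q^{-1}(Y_0)\to Y_0\times\mathbb G_m^j$$
is finite. Define $\rho_0$ by $\langle\chi_k,\rho_0\rangle=\log|f_k|$. Then $\rho_0$ satisfies (3), and $(q,\rho_0)$ is proper.

Two such local maps differ by a continuous function on the base. A partition of unity on $Y'$ glues them to a map $\rho$ satisfying (3), with $(q,\rho)$ proper. Since $Y'$ is compact, $\rho$ is proper.

Give $E^*$ the dual orientation. Let $\tau'\in H^j_c(U')$ be the pullback of the positive generator of $H^j_c(E^*)$.

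We claim that $\tau'$ has weight zero. The fibres of $q$ are $j$-dimensional tori, so $R^iq_!\mathbb Q=0$ for $i<j$. By the Leray spectral sequence, the restriction map
$$H^j_c(U')\to\prod_{y\in Y'}H^j_c(q^{-1}(y))$$
is injective. Finitely many factors suffice, because the source is finite-dimensional. Each factor is $H^j_c(\mathbb G_m^j)=\mathbb Q(0)$, and each restriction is a morphism of mixed Hodge structures. This proves the claim.

Let $\tau\in h^j(X_E^\circ)$ be the extension of $\tau'$ by zero. If $p\notin U'$, then $\langle\tau,p\rangle=0$.

If $p\in U'$, then by (3) the map $\rho\circ\sigma_p$ is, up to translation, inverse to $\xi\mapsto\mu(\exp(\xi)p)$. The derivative of the latter is twice the covariance form of the weights, which is positive definite on $E^*$. So $\rho\circ\sigma_p:P(p)^\circ\to E^*$ is an orientation-preserving homeomorphism, and $\langle\tau,p\rangle=1$. $\square$

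### 4.3. Good quotients

Let $U\subset X$ be nonempty, with a complete good quotient $\pi:U\to Y$.

For $p\in U$, the closure of $Tp$ in $U$ is affine and contains a unique closed orbit $Tp_{\varphi(p)}$. Thus
$$p_\psi\in U\iff\psi\supset\varphi(p).\tag{4}$$
Choose $\theta\in\varphi(p)^\circ$ and put
$$K(p)=\mathbb R_{\ge0}\,(P(p)-\theta).$$
This cone spans $E(p)$, and its faces are the $K(p_\psi)$ with $\psi\supset\varphi(p)$.

The cone $K(p)$ is also generated by the weights of the semi-invariants nonzero at $p$, taken on the preimage of any affine neighbourhood of $\pi(p)$. Indeed, both cones are dual to the cone of one-parameter subgroups $\lambda$ for which $\lim_{t\to0}\lambda(t)p$ lies in $U$.

Fix a rational inner product on $M_{\mathbb R}$. For $\chi\in M_{\mathbb Q}$ and $E\in\mathcal E$, write
$$\chi=\chi_E+\nu_E,\qquad\chi_E\in E,\quad\nu_E\perp E.$$
Choose $\chi$ outside finitely many proper subspaces, so that for all $E,E'\in\mathcal E$:

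- if $E'\subsetneq E$, then $\chi_E\notin E'$;
- if $\nu_E\perp E'$, then $E'\subset E$.

Put
$$U_E=\{p\in U\cap X_E:\chi_E\in K(p)\}.$$
This is the semistable locus in $U\cap X_E$, relative to $Y$, of a positive integral multiple $\chi'$ of $\chi_E$. By GIT, it has the good quotient
$$\operatorname{Proj}_Y\bigoplus_{n\ge0}(\pi_*\mathcal O_{U\cap X_E})_{n\chi'},$$
which is proper over $Y$.

The first condition on $\chi$ gives $U_E\subset X_E^\circ$. All orbits in $U_E$ thus have the same dimension, and the quotient is geometric. By Lemma 8, $\mathbf 1_{U_E}$ is additive.

For a polytope $P$, let $P^\nu$ be the face on which $(\nu,\cdot)$ is maximal. Put $p^E=p_\psi$, where $\psi=P(p)^{\nu_E}$. The second condition on $\chi$ gives $p^E\in X_E$.

**Lemma 9.** *For all $p\in X$,*
$$\mathbf 1_U(p)=\sum_{E\in\mathcal E}\mathbf 1_{U_E}(p^E).$$

*Proof.* If $p\notin U$, then its orbit closure misses $U$, and both sides vanish.

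Let $p\in U$ and $K=K(p)$. By (4), $p^E\in U$ if and only if $(\nu_E,\cdot)\le0$ on $K$. In that case $K(p^E)=K\cap\nu_E^\perp$. Hence
$$p^E\in U_E\iff\chi_E\in K\ \text{ and }\ (\nu_E,\cdot)\le0\text{ on }K.$$
Since $\chi_E\perp\nu_E$, the right side says that $\chi_E$ is the point of $K$ nearest to $\chi$.

The nearest point lies in the relative interior of a face of $K$. The span $E$ of that face belongs to $\mathcal E$, and the nearest point is $\chi_E$. So at least one $E$ contributes.

If $E'$ also contributes, then $\nu_E=\nu_{E'}$ is orthogonal to both $E$ and $E'$. The second condition on $\chi$ gives $E=E'$. $\square$

**Lemma 10.** *If the points $p_i\in X$ have compatible cells and $\sum n_i\mathbf 1_{P(p_i)}=0$, then $\sum n_i\mathbf 1_U(p_i)=0$.*

*Proof.* Write $P_i=P(p_i)$. We first recall why $\sum n_i\mathbf 1_{P_i^\nu}=0$ for every $\nu$.

Let $\operatorname{eu}$ be the Euler characteristic. It is linear in indicator functions and equals $1$ on nonempty polytopes. Given a point $\theta$, choose a closed cube $B$ centred at $\theta$ that misses every $P_i$ not containing $\theta$. For small $\eta>0$,
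$$\mathbf 1_{P_i^\nu}(\theta)=\mathbf 1_{P_i}(\theta)-\operatorname{eu}\bigl(P_i\cap B\cap\{(\nu,\cdot)\ge(\nu,\theta)+\eta\}\bigr).$$
The right side is linear in $\mathbf 1_{P_i}$, as required.

Taking $\nu=\nu_E$ gives $\sum n_i\mathbf 1_{P(p_i^E)}=0$. A term with $E(p_i^E)\subsetneq E$ vanishes almost everywhere on each translate of $E$, and for such a term $p_i^E\notin U_E$. Additivity of $\mathbf 1_{U_E}$, applied to the remaining terms, gives
$$\sum_i n_i\mathbf 1_{U_E}(p_i^E)=0.$$
Sum over $E$ and apply Lemma 9. $\square$

*End of the proof of Theorem 2.* Apply Lemma 10 to two points with the same cell. It shows that $\mathbf 1_U(p)$ depends only on $c(p)$. We may therefore define
$$m(c(p))=\sum_{\psi\text{ a face of }P(p)}(-1)^{\dim P(p)-\dim\psi}\,\mathbf 1_U(p_\psi).$$

For a face $\varphi$ of a polytope $P$, Euler's relation says that $\sum_{\psi\supset\varphi}(-1)^{\dim P-\dim\psi}$ equals $1$ if $\varphi=P$, and $0$ otherwise. By (4), $m(c(p))$ is therefore $1$ if $Tp$ is a closed orbit of $U$, and $0$ otherwise. Hence $m$ is nonzero and $U=U_m$.

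Euler's relation also gives
$$\mathbf 1_{P^\circ}=\sum_\psi(-1)^{\dim P-\dim\psi}\,\mathbf 1_\psi.$$
A subdivision $|c|^\circ=\bigsqcup|c_i|^\circ$ thus yields a linear relation among the indicator functions of the faces of compatible cells. Lemma 10 turns it into
$$m(c)=\sum m(c_i).$$
So $m$ is a moment measure. If the quotient is geometric, every orbit in $U$ has dimension $r$, and $m$ is geometric. $\square$

## 5. Proofs of the corollaries

*Proof of Corollary 3.* We verify (W). Let $Z$ be a normal projective variety and $\tilde Z\to Z$ a resolution.

The fibres of the resolution are connected, so $H^1(Z)\to H^1(\tilde Z)$ is injective. Hence $W_0H^1(Z)=0$.

Suppose that $Z$ has rational singularities. Then it is Du Bois [Kov99], so pullback gives an isomorphism
$$\operatorname{Gr}^0_FH^i(Z,\mathbb C)=H^i(Z,\mathcal O)\cong H^i(\tilde Z,\mathcal O)=\operatorname{Gr}^0_FH^i(\tilde Z,\mathbb C).$$
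The group $W_0H^i(Z)$ has Hodge type $(0,0)$, so it injects into the left side. For $i>0$ it maps to zero in the pure Hodge structure $H^i(\tilde Z)$. Hence it vanishes. This proves cases 1, 3 and 4.

In case 2 it suffices to show that $H^*(X^S)$ is pure. Replacing $S$ by a general one-parameter subgroup, we may assume that $S=\mathbb G_m$.

The approximations $X\times^S(\mathbb A^{N+1}\setminus0)$ to the Borel construction are projective and are paved by the varieties $X\times\mathbb A^k$. So $H^n_S(X)$ is pure of weight $n$. For large $n$, localization gives
$$H^n_S(X)\cong H^n_S(X^S)=\bigoplus_kH^{n-2k}(X^S)(-k).$$
Hence each $H^i(X^S)$ is pure of weight $i$.

The listed examples do have pure cohomology. For projective rational homology manifolds this is [Del74, 8.2.4]. For varieties paved by affine spaces it follows from the long exact sequences. $\square$

*Proof of Corollary 4.* The case $r=1$ is Corollary 3(1).

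If $r=n$, then $X$ is toric and the cells are the faces of its polytope. All subdivisions are trivial. Any complete good quotient is a point, so $U$ has a unique closed orbit. The indicator function of the cell of that orbit is the required measure.

If $2\le r<n$, take $X$ and $U$ from Theorem 1(a), and form
$$U\times\mathbb G_m^{r-2}\times\mathbb P^{n-r-1}\ \subset\ X\times(\mathbb P^1)^{r-2}\times\mathbb P^{n-r-1}.$$
Let $\mathbb G_m^2\times\mathbb G_m^{r-2}$ act factorwise, and trivially on the last factor. The quotient is $\mathbb P^1\times\mathbb P^{n-r-1}$. Cells in this product are products of cells, so membership in the open set is again not determined by the cell. $\square$
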